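# Spiked eigenvalues near multiplicity in spectral clustering: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a two-class Gaussian model, Han, Tong and Fan expanded the two largest singular values of the data matrix up to an $o_p(1)$ error, in the regime where the population values nearly coincide. We give a short proof of their expansion under the same signal strength condition. The proof restricts the Gram matrix to a random plane that is independent of most of the noise, and computes the resulting $2\times2$ matrix from means and variances. It uses no Green function and no combinatorial moment estimate. It also gives an explicit error rate, allows a singular noise covariance, and needs no relation between dimension and sample size.

**KEY WORDS:** spectral clustering, spiked eigenvalues, multiplicity, asymptotic expansions, low-rank models.

## 1 Introduction

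Spectral clustering groups observations by means of a few leading eigenvectors of an affinity matrix. In high dimensions some of these eigenvectors contribute more noise than information, and the eigenvalues help to decide which to keep. Han, Tong and Fan (2020), henceforth HTF, built an eigen selection procedure on this observation. Their main theoretical result, Proposition 1 of their paper, expands the two spiked sample eigenvalues when the population eigenvalues are equal or close. Expansions that divide by the gap between the spikes are unavailable in this case.

HTF prove the result by deriving a $4\times4$ determinant equation in the Green function of the linearized noise $W$. They reduce it by a Schur complement, and then expand the random terms and their derivatives in powers of $W$. The fluctuations of these powers are controlled by adapting the graph counting of Fan, Fan, Han and Lv (2022). We know of no other proof.

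In this paper we obtain the expansion directly. Let $X$ be the data matrix, and let $U$ hold the two right singular vectors of $\mathbb EX$. Then
$$XX^\top=BB^\top+NN^\top,\qquad B=XU,$$
where $N$ is pure noise and is independent of $B$. Only $NN^\top$ couples the column space of $B$ to its complement. We can therefore restrict $XX^\top$ to that plane with a negligible change in its top two eigenvalues. Chebyshev's inequality then evaluates the restriction. The only fact we import from random matrix theory is the standard bound on the norm of a Gaussian matrix.

The ingredients have precedents. Füredi and Komlós (1981) approximated a large eigenvalue by applying the random matrix once to the population eigenvector. Paul (2007) split Gaussian data into a signal block and an independent noise block in the spiked covariance model, and Nadler (2008) studied that model by matrix perturbation. Our Lemma 3 is a special case of the quadratic residual bounds of Mathias (1998) and Li and Li (2005), and we include its short proof. Locating roots through monotone eigenvalue branches, as we do for Lemma 1, is also a known device; see Huang (2018) and Shmalo (2026). Our contribution is to combine these tools so that they reach the full range of HTF.

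There is a large related literature on spiked matrices. Knowles and Yin (2014) described overlapping outliers of deformed Wigner matrices by the eigenvalues of a small random matrix, using an isotropic local law. Fan, Fan, Han and Lv (2022) treated diverging spikes that are separated from one another. For rectangular models, first-order limits were obtained by Liu et al. (2023) under a general noise covariance, and by Shmalo (2026) for spikes that may collide. These works rely on resolvents, and their settings or precision differ from those of HTF.

Section 2 gives the model, Section 3 states the results, and Section 4 is a brief discussion. All proofs are in the Supplementary Material that follows it.

## 2 Model setting and notations

The $p\times n$ data matrix $X$ has columns
$$x_i=Y_i\mu_1+(1-Y_i)\mu_2+w_i,\qquad i=1,\dots,n.$$
The labels $Y_i\in\{0,1\}$ and the means $\mu_1,\mu_2$ are non-random, and the $w_i$ are i.i.d. $\mathcal N(0,\Sigma)$. Since $\mathbb EX$ has rank at most two, a singular value decomposition gives
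$$X=ADU^\top+\Xi,\qquad D=\operatorname{diag}(d_1,d_2),\quad d_1\ge d_2\ge0 .$$
Here $A\in\mathbb R^{p\times2}$ and $U=(u_1,u_2)\in\mathbb R^{n\times 2}$ have orthonormal columns, and $\Xi=(w_1,\dots,w_n)$. Let $\widehat t_1\ge\widehat t_2$ be the two largest singular values of $X$.

To state the result of HTF we need their notation
$$\sigma_n^2=\|\Sigma\|^2(n+p),\qquad W=\begin{pmatrix}0&\Xi^\top\\ \Xi&0\end{pmatrix},\qquad V=\frac1{\sqrt2}\begin{pmatrix}U\\A\end{pmatrix},\qquad V_-=\frac1{\sqrt2}\begin{pmatrix}U\\-A\end{pmatrix}.$$
The four columns of $(V,V_-)$ are orthonormal. Since $\mathbb EW^2=\operatorname{diag}\big((\operatorname{tr}\Sigma)I_n,\ n\Sigma\big)$, we have
$$V^\top WV=\tfrac12\big(A^\top\Xi U+U^\top\Xi^\top A\big),\qquad \Gamma:=V^\top\mathbb EW^2V=\tfrac12\big((\operatorname{tr}\Sigma)I+nA^\top\Sigma A\big).\tag{1}$$

We write $\|\cdot\|$ for the spectral norm, $\lambda_k(\cdot)$ for the $k$-th largest eigenvalue, and $\preceq$ for the positive semidefinite order. Limits are taken as $n\to\infty$, and $a\ll b$ means $a/b\to0$. For matrices, $O(\cdot)$ and $O_p(\cdot)$ refer to the spectral norm. Weyl's inequality is the bound $|\lambda_k(S)-\lambda_k(S')|\le\|S-S'\|$ for symmetric matrices, together with its analogue for singular values.

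## 3 Theory

**Assumption 1.** $\|\Sigma\|$ is bounded away from $0$ and $\infty$.

HTF assume this for every eigenvalue of $\Sigma$, and also assume $n^{1/C}\le p\le n^C$. We keep their signal strength condition unchanged:
$$d_1-d_2=o(\sqrt{d_2})\qquad\text{and}\qquad d_2\gg\sigma_n^{4/3}.\tag{2}$$
A single parameter will measure all errors. Put
$$d=d_2,\qquad \eta=\sqrt{\sigma_n}+(d_1-d_2)+\frac{\sigma_n^2}{d}.$$
Under Assumption 1, $\sigma_n$ has order $\sqrt{n+p}$. Hence (2) gives
$$\frac{\eta^2}{d}\to0,\qquad 1\ll\sigma_n\le\eta^2,\qquad \sigma_n^2\le d\eta,\qquad \|D-dI\|\le\eta.\tag{3}$$

The expansion of HTF is written in terms of the following functions, where $L\ge2$ is any fixed integer:
$$\mathcal R(M_1,M_2,z)=-\sum_{l=0,\ l\ne1}^Lz^{-(l+1)}M_1^\top\mathbb EW^lM_2,$$
$$f(z)=I+D\Big(\mathcal R(V,V,z)-\mathcal R(V,V_-,z)\big(-D+\mathcal R(V_-,V_-,z)\big)^{-1}\mathcal R(V_-,V,z)\Big),\tag{4}$$
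$$g(z)=(g_{ij}(z))=z^2D^{-1}f(z)-V^\top WV.$$
Definition (4) is as printed in HTF. The Schur complement in their proof has $-D^{-1}$ in place of $-D$ inside the inverse. Our statements and proofs cover both versions.

The next two results contain Lemma 1 and Proposition 1 of HTF. The first defines the centering constants.

**Lemma 1.** *Under Assumption 1 and (2), for large $n$ the solutions of $\det f(z)=0$ in $[d_2-\sigma_n,\ d_1+\sigma_n]$ are two points $t_1\ge t_2$, possibly equal. They satisfy $t_k-d_k=O(\sigma_n^2/d_2)$ for $k=1,2$.*

**Proposition 1.** *Under Assumption 1 and (2), for all $j,k\in\{1,2\}$,*
$$\widehat t_k-t_j=\frac12\Big[-g_{11}(t_j)-g_{22}(t_j)\pm\Big\{\big(g_{11}(t_j)+g_{22}(t_j)\big)^2-4\big(g_{11}(t_j)g_{22}(t_j)-g_{12}^2(t_j)\big)\Big\}^{1/2}\Big]+O_p\Big(\frac{\eta^2}{d}\Big),\tag{5}$$
*with the sign $+$ for $k=1$ and $-$ for $k=2$. In particular, the remainder is $o_p(1)$. Moreover, $\widehat t_k-t_k=O_p(1)$.*

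The three expansions of HTF are the cases $(k,j)=(1,1),(2,2),(2,1)$. We derive them from the following statement, which involves no implicitly defined quantity.

**Theorem 1.** *Let $M=D+V^\top WV+\Gamma/d$. Under Assumption 1 and (2),*
$$\widehat t_k=\lambda_k(M)+O_p(\eta^2/d),\qquad k=1,2.$$

**Remark 1.** The exponent $4/3$ in (2) has a simple source in our proof. The block of $XX^\top$ that couples the column space of $XU$ to its complement is $O_p(\sigma_n^2)$, and the spectral gap across it has order $d^2$. Deleting this block moves $\widehat t_k^{\,2}$ by $O_p(\sigma_n^4/d^2)$, and so moves $\widehat t_k$ by $O_p(\sigma_n^4/d^3)$. This bound vanishes exactly when $d\gg\sigma_n^{4/3}$.

For completeness we also record the concentration results behind the selection thresholds, which are Theorems 2 and 3 of HTF. Their proofs were already short, and we use their argument for the two ratio bounds. Let $\widehat u_1$ be the leading unit right singular vector of $X$. The selection statistic of HTF equals $\mathfrak f=(2n)^{-1/2}|\mathbf 1^\top\widehat u_1|-2^{-1/2}$.

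**Theorem 2.** *Suppose that Assumption 1 holds and $d_1\gg\sigma_n$, and fix $c>0$. There is a constant $C$ such that, for large $n$, the following hold with probability at least $1-2e^{-n/2}$.*

*(a) If $d_1\le(1+n^{-c})d_2$, then $\widehat t_1/\widehat t_2<1+C(n^{-c}+\sigma_n/d_1)$.*

*(b) If $d_1\ge(1+c)d_2$, then $\widehat t_1\ge(1+c/2)\widehat t_2$. If in addition the entries of $u_1$ are all equal, then $|\mathfrak f|\le C\sigma_n/d_1\le\sqrt{2\sigma_n/d_1}$.*

## 4 Discussion

Multiplicity causes no difficulty in our argument because we approximate a whole $2\times2$ matrix and take eigenvalues only at the end. The rank two plays no special role. For a mean matrix of any fixed rank $K$, Theorem 1 holds with the same proof once $d_K$ replaces $d_2$. Gaussianity does matter, since it makes the two noise blocks independent, and we make no claim for other distributions.

# Supplementary Material

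## S.1 Proof of Theorem 1

We split the noise into two independent blocks, compute $XX^\top$ on the column space of $XU$, and take square roots. The relations (3) are used throughout to absorb error terms.

**Step 1: splitting the noise.** Complete $U$ to a non-random orthogonal matrix $(U,U_\perp)$, and put
$$G=\Xi U,\qquad N=\Xi U_\perp,\qquad B=XU=AD+G.$$
Then $XX^\top=BB^\top+NN^\top$. By rotation invariance, the columns of $(G,N)$ are i.i.d. $\mathcal N(0,\Sigma)$. Lemma 2 gives $\|G\|,\|N\|=O_p(\sigma_n)$. We also have
$$A^\top G=O_p(1),\qquad A^\top NN^\top G=O_p(\sigma_n^2),\tag{S.1}$$
$$G^\top G=(\operatorname{tr}\Sigma)I+O_p(\sigma_n),\qquad A^\top NN^\top A=nA^\top\Sigma A+O_p(\sigma_n).\tag{S.2}$$

All four estimates follow from Chebyshev's inequality. For (S.1), let $F=A$ or $F=NN^\top A$. Given $N$, each entry of $F^\top G$ has mean zero and variance at most $\|\Sigma\|\|F\|^2$. For (S.2), the two matrices have means $(\operatorname{tr}\Sigma)I$ and $(n-2)A^\top\Sigma A$. Each entry of $G^\top G$, written in an eigenbasis of $\Sigma$, is a sum of $p$ independent terms of bounded variance. Each entry of $A^\top NN^\top A$ is a sum of $n-2$ such terms, one for each column of $N$.

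**Step 2: the $2\times2$ restriction.** Expand $B^\top B=(AD+G)^\top(AD+G)$. By (1), (S.1), (S.2) and the identity $D^2=2dD-d^2I+(D-dI)^2$,
$$B^\top B=2dD-d^2I+2d\,V^\top WV+(\operatorname{tr}\Sigma)I+O_p(\eta^2).\tag{S.3}$$
In particular, $B^\top B=d^2\big(I+O_p(\eta/d)\big)$. Hence the event
$$\lambda_2(B^\top B)-\|N\|^2\ge d^2/2\tag{S.4}$$
has probability tending to one, and we work on it. The matrix $Q=B(B^\top B)^{-1/2}$ has orthonormal columns, and
$$Q=d^{-1}B\big(I+O_p(\eta/d)\big)=A+G/d+O_p(\eta/d).$$
Substituting this, and using (S.1) and (S.2) again, we get
$$\begin{aligned}Q^\top NN^\top Q&=A^\top NN^\top A+\frac{A^\top NN^\top G+G^\top NN^\top A}{d}+O_p\Big(\frac{\sigma_n^4}{d^2}+\frac{\sigma_n^2\eta}{d}\Big)\\&=nA^\top\Sigma A+O_p(\eta^2).\end{aligned}\tag{S.5}$$
Since $Q^\top BB^\top Q=B^\top B$, adding (S.3) and (S.5) gives
$$Q^\top XX^\top Q=2dM-d^2I+O_p(\eta^2).\tag{S.6}$$

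**Step 3: eigenvalues.** By Lemma 3 and (S.4), $\widehat t_k^{\,2}$ differs from $\lambda_k(Q^\top XX^\top Q)$ by at most $2\|N\|^4/d^2=O_p(\eta^2)$. Write $m_k=\lambda_k(M)$. Since $M=dI+O_p(\eta)$, we have $m_k=d+O_p(\eta)$. Weyl's inequality and (S.6) now yield
$$\widehat t_k^{\,2}=2dm_k-d^2+O_p(\eta^2)=m_k^2-(m_k-d)^2+O_p(\eta^2)=m_k^2+O_p(\eta^2).$$
With probability tending to one, $\widehat t_k+m_k\ge d/2$. Dividing $\widehat t_k^{\,2}-m_k^2$ by this sum proves the theorem. ∎

## S.2 Proof of Proposition 1

The point is that $g(z)$ equals $zI-M$ up to a negligible error. Let $z=t_j$, so that $z=d+O(\eta)$ by Lemma 1. By (3) and $\Gamma=O(\sigma_n^2)$,
$$z^2D^{-1}-zI=(zI-D)+(zI-D)^2D^{-1}=zI-D+O(\eta^2/d),\qquad \Gamma/z=\Gamma/d+O(\eta^2/d).$$
Lemma 4 therefore gives $g(t_j)=t_jI-M+O(\eta^2/d)$. By Theorem 1 and Weyl's inequality,
$$\widehat t_k-t_j=\lambda_k\big(-g(t_j)\big)+O_p(\eta^2/d).$$
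This is (5), by the formula for the eigenvalues of a symmetric $2\times2$ matrix.

For the last assertion, Section S.5 shows that $\lambda_k\big(-g(t_k)-V^\top WV\big)=0$. Hence $|\lambda_k(-g(t_k))|\le\|V^\top WV\|$, which is $O_p(1)$ by (S.1). ∎

## S.3 Proof of Theorem 2

Work on the event $\|\Xi\|\le C_0\sigma_n$ of Lemma 2. There $|\widehat t_k-d_k|\le C_0\sigma_n=o(d_1)$ by Weyl's inequality. In case (a),
$$\frac{\widehat t_1}{\widehat t_2}-1\le\frac{d_1-d_2+2C_0\sigma_n}{d_2-C_0\sigma_n}=O\Big(n^{-c}+\frac{\sigma_n}{d_1}\Big).$$
In case (b), $\widehat t_2/\widehat t_1\le(1+c)^{-1}+o(1)$, which gives the ratio bound. Next put $\alpha=|u_1^\top\widehat u_1|$. Since $\|X\widehat u_1\|=\widehat t_1\ge d_1-\|\Xi\|$,
$$(d_1-2\|\Xi\|)^2\le\|ADU^\top\widehat u_1\|^2\le d_1^2\alpha^2+d_2^2(1-\alpha^2).$$
Thus $1-\alpha\le1-\alpha^2\le4d_1\|\Xi\|/(d_1^2-d_2^2)=O(\sigma_n/d_1)$. When $u_1$ has equal entries, $|\mathfrak f|=(1-\alpha)/\sqrt2$. ∎

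## S.4 Technical lemmas and their proofs

**Lemma 2.** *Under Assumption 1, there is a constant $C_0$ such that $\mathbb P(\|\Xi\|>C_0\sigma_n)\le2e^{-n/2}$. Also, $\mathbb E\|\Xi\|^l=O(\sigma_n^l)$ for each fixed $l\ge1$.*

*Proof.* A $p\times n$ matrix $Z$ with i.i.d. standard normal entries satisfies
$$\mathbb P\big(\|Z\|>\sqrt n+\sqrt p+s\big)\le2e^{-s^2/2},\qquad s\ge0$$
(Vershynin, 2012, Corollary 5.35). The matrix $\Xi$ has the law of $\Sigma^{1/2}Z$. Take $s=\sqrt n$ for the first claim, and integrate the tail for the second. ∎

**Lemma 3.** *Let $B\in\mathbb R^{p\times2}$ and $N\in\mathbb R^{p\times m}$ satisfy $\gamma:=\lambda_2(B^\top B)-\|N\|^2>0$. Put $T=BB^\top+NN^\top$ and $Q=B(B^\top B)^{-1/2}$. Then*
$$0\le\lambda_k(T)-\lambda_k(Q^\top TQ)\le\|N\|^4/\gamma,\qquad k=1,2.$$

*Proof.* The lower bound is Cauchy interlacing. For the upper bound, write $T$ in blocks $T_{ij}$ with respect to an orthonormal basis $(Q,Q_\perp)$. Then $T_{11}=Q^\top TQ\succeq B^\top B$. Since $Q_\perp^\top B=0$, we have $\|T_{12}\|,\|T_{22}\|\le\|N\|^2$. The inequality $2x^\top T_{12}y\le\gamma^{-1}\|N\|^4\|x\|^2+\gamma\|y\|^2$ now gives
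$$\begin{pmatrix}T_{11}&T_{12}\\T_{21}&T_{22}\end{pmatrix}\preceq\begin{pmatrix}T_{11}+\gamma^{-1}\|N\|^4I&0\\0&\lambda_2(B^\top B)I\end{pmatrix}.$$
The two largest eigenvalues of the right side are those of its first block, which proves the upper bound. ∎

The last lemma simplifies the non-random function (4). It is not used for Theorem 1.

**Lemma 4.** *Let $h(z)=z^2D^{-1}f(z)$. Under Assumption 1 and (2), for large $n$ the function $h$ is analytic on the complex disc $|z-d|\le d/2$, and is real symmetric for real $z$. Uniformly on this disc,*
$$h(z)=z^2D^{-1}-zI-\Gamma/z+O(\sigma_n^4/d^3).$$

*Proof.* Since $W$ and $-W$ have the same law, $\mathbb EW^l=0$ for odd $l$. By Lemma 2, $\|\mathbb EW^l\|\le\mathbb E\|\Xi\|^l=O(\sigma_n^l)$. On the disc we therefore have
$$\mathcal R(V,V,z)=-z^{-1}I-z^{-3}\Gamma+O(\sigma_n^4/d^5),\qquad \mathcal R(V_-,V_-,z)=-z^{-1}I+o(1/d).$$
Because $V^\top V_-=0$, both $\mathcal R(V,V_-,z)$ and its transpose $\mathcal R(V_-,V,z)$ are $O(\sigma_n^2/d^3)$.

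The matrix inverted in (4) is $-(D^{\pm1}+z^{-1}I)+o(1/d)$, where the exponent depends on the version used. Since $\operatorname{Re}z^{-1}>0$, the diagonal entries of $D^{\pm1}+z^{-1}I$ have modulus at least $1/d_1$. So in both versions the inverse exists and is $O(d)$, and the triple product in (4) is $O(\sigma_n^4/d^5)$. Multiplying (4) by $z^2D^{-1}$ gives the expansion, and also shows that $h$ is analytic and symmetric. ∎

## S.5 Proof of Lemma 1

We show that each eigenvalue of $-h(z)$ crosses zero exactly once on $J=[d_2-\sigma_n,\ d_1+\sigma_n]$.

By Lemma 4, $h(z)-z^2D^{-1}+zI$ is analytic and $O(\sigma_n^2/d)$ on the disc $|z-d|\le d/2$. The interval $J$ lies within $o(d)$ of the center. Cauchy's estimate thus gives, uniformly on $J$,
$$h'(z)=2zD^{-1}-I+O(\sigma_n^2/d^2)=I+o(1).$$
Hence $\phi_k(z):=\lambda_k(-h(z))$ is continuous and strictly decreasing on $J$. By Weyl's inequality,
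$$\phi_k(z)=\frac{z}{d_k}(d_k-z)+O(\sigma_n^2/d),\qquad z\in J.\tag{S.7}$$

On $J$ we have $z/d_k=1+o(1)$, and also $\sigma_n^2/d\ll\sigma_n$. So $\phi_k$ is positive at the left endpoint and negative at the right endpoint. It has a unique zero $t_k\in J$, and (S.7) gives $t_k-d_k=O(\sigma_n^2/d)$. Since $\phi_1\ge\phi_2$, we have $t_1\ge t_2$. Finally, $\det f(z)=d_1d_2z^{-4}\phi_1(z)\phi_2(z)$, so $t_1$ and $t_2$ are exactly the zeros of $\det f$ in $J$. ∎
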